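\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\newtheorem{con}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\End}{{\rm End}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\Ld}{\mathfrak{d}}
\newcommand{\Lk}{\mathfrak{k}}
\newcommand{\Ll}{\mathfrak{l}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\renewcommand{\phi}{\varphi}

\begin{document}

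\title[The restricted Burnside problem for Moufang loops]{A conjecture of Grishkov and the restricted Burnside problem for Moufang loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20N05, 20F50; Secondary 17B50}
\keywords{Moufang loop, restricted Burnside problem, group with triality, modular Lie algebra}

\begin{abstract}
The restricted Burnside problem for Moufang loops asks whether there are only finitely many finite Moufang loops with
$m$ generators and exponent $n$. A positive answer is known when $n$ is a prime or a power of a prime $p>3$. We give a
positive answer for every $n$ not divisible by $4$, and in particular for all odd $n$. For arbitrary $n$ we reduce the
problem to the $2$-part of $n$. The proof has two new steps. One extends the reduction theorem of Hall and Higman to
Moufang loops. The other settles the exponents $3^k$, by separating the associated modular Lie algebra into an inner
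part and a nilpotent outer part.
\end{abstract}

\maketitle

\section{Introduction}

Moufang loops are close relatives of groups. They arise from the invertible elements of alternative rings, from
projective planes and from the triality of type $D_4$. Many theorems on finite groups have been extended to them.
Glauberman \cite{GLA} proved the odd order theorem, Liebeck \cite{LIE} classified the finite simple Moufang loops, and
Lagrange's theorem holds by \cite{GZ}. For the restricted Burnside problem the picture is much less complete.
In the case of groups, Hall and Higman \cite{HH} reduced the problem to prime power exponents, and Zelmanov
\cite{ZE1,ZE2} solved it for these. For Moufang loops it has been solved for prime exponents by Grishkov \cite{GRI} and
Nagy \cite{NAG}, and for powers of a prime $p>3$ by Grishkov, Sabinina and Zelmanov \cite{GSZ}. We know of no published
solution for the exponents $3^k$ with $k\ge 2$, and of no reduction theorem for exponents with several prime divisors.

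In this article we supply both. It follows that the restricted Burnside problem for Moufang loops has a positive
solution for every exponent not divisible by $4$. We do not settle the exponents divisible by $4$. For them we show
that only the powers of $2$ remain to be treated.

Our approach has a loose parallel in the work of Burde and Moens \cite{BM} on commutative post-Lie structures on simple
modular Lie algebras. They separate the multiplication operators into an inner and an outer part. The outer part lies in
a solvable Lie algebra, by the Zassenhaus conjecture for $p>3$, and can be discarded. The inner part is then controlled
by an eigenspace decomposition. We use no theorem from \cite{BM}, but a comparable separation appears twice below.
In the reduction theorem the outer part is the way in which the simple factors or the eigenspaces of a chief factor are
permuted. We show that triality allows very few eigenspaces and forces a group of bounded exponent here. Such a group is
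bounded by the theorem of Hall and Higman, which rests on the Schreier conjecture, the group version of the Zassenhaus
conjecture. In characteristic $3$ the inner part is a Lie algebra to which Zelmanov's theory applies. The outer part
cannot be discarded, for a reason which also makes the Zassenhaus conjecture fail for $p=3$. We isolate it by a
filtration and prove that it is nilpotent.

As in \cite{GSZ}, we work throughout with groups with triality. Hopf algebras with triality were introduced in
\cite{BMP}, and the use of scalars of square zero is taken from Zelmanov's work.

\section{Preliminaries}

A loop is called {\em Moufang} if it satisfies $(xy)(zx)=(x(yz))x$. Any two of its elements generate a group, see
\cite{BRU}. So powers and the exponent are well defined. Groups act on the right, and we write $[g,s]=g^{-1}g^s$. Let
\[
S=\langle \si,\rho \mid \si^2=\rho^3=(\si\rho)^2=1\rangle \cong S_3 .
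\]

\begin{defi}
A {\em group with triality} is a group $G$ on which $S$ acts by automorphisms such that
$[g,\si]\,[g,\si]^{\rho}\,[g,\si]^{\rho^2}=1$ for all $g\in G$. We put $\CM(G)=\{[g,\si]\mid g\in G\}$.
\end{defi}

The set $M=\CM(G)$ has cardinality $|G:C_G(\si)|$. It is a Moufang loop under
\begin{equation}\label{prod}
x\cdot y=x^{-\rho}\,y\,x^{-\rho^2}=y^{-\rho^2}x\,y^{-\rho},
\end{equation}
and every Moufang loop arises in this way, see \cite{DOR,GZ}. For $x\in M$ we have $x^{\si}=x^{-1}$ and
$x=[x^{\rho},\si]$, and $x$ commutes with $x^{\rho}$. The powers of $x$ in $M$ and in $G$ agree. Subgroups and
quotients to which the action of $S$ passes are again groups with triality.

\begin{ex}
For a group $K$ let $S$ permute the factors of $G=K^3$. Then $G$ is a group with triality and $\CM(G)\cong K$.
\end{ex}

Let $\wh G=G\rtimes S$ and let $D$ be the conjugacy class of $\si$ in $\wh G$. It is the disjoint union of the three
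$G$-classes $(\si M)^{\rho^i}$, which we call {\em types}. The product of two involutions of the same type is conjugate
to an element of $M$. The product of two involutions $d,e$ of different types has order $3$, as this is just a
restatement of the triality identity, see \cite{HN}. We call $\{d,e,ded\}$ a {\em triangle}, and
$\langle d,e\rangle\cong S_3$ a {\em triangle group}. A direct computation with \eqref{prod} shows that the triangles
are the sets
\begin{equation}\label{tri}
\{\si x,\ (\si y)^{\rho},\ (\si (x\cdot y)^{-1})^{\rho^2}\},\qquad x,y\in M.
\end{equation}
If $d$ is an involution and $r$ an element of order $3$ in a triangle group, then
\begin{equation}\label{law}
[g,d]\,[g,d]^{r}\,[g,d]^{r^2}=1
\end{equation}
for all $g\in G$. A subset of $D$ is called {\em closed} if it contains every triangle of which it contains two
elements.

\begin{lem}\label{gen}
For $x_1,\ldots ,x_m\in M$ the following are equivalent.
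\begin{itemize}
\item[(a)] The elements $x_i$ and $x_i^{\rho}$ generate $G$.
\item[(b)] The $x_i$ generate the loop $M$, and $G=\langle M,M^{\rho}\rangle$.
\end{itemize}
In this case the $m+2$ involutions $\si,\si\rho,\si x_1,\ldots,\si x_m$ generate $\wh G$, and $D$ is the only closed set
containing them. Moreover $G$ is finite if $M$ is finite.
\end{lem}

\begin{proof}
The subgroup $H=\langle x_i,x_i^{\rho}\rangle$ is $S$-invariant, so $H\cap M$ is a subloop by \eqref{prod}. Hence (b)
implies (a). Now assume (a). Then the given involutions generate $\wh G$. Let $C$ be a closed set containing them and let
$d,e\in C$. If the types of $d$ and $e$ differ, then $e^d\in C$. If they agree, we put $e$ into a triangle
$\{e,e',e''\}\subseteq C$. Then $e'^d$ and $e''^d$ lie in $C$, and hence so does $e^d$. Thus $C$ is a normal subset of
$\wh G$, and $C=D$. If $Q$ is the subloop generated by the $x_i$, then $\bigcup_i(\si Q)^{\rho^i}$ is closed by
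\eqref{tri}. So $Q=M$, which gives (b). Finally, if $M$ is finite, then $\wh G$ is generated by a finite class of
involutions, and is finite by Dicman's lemma.
\end{proof}

\begin{defi}
A group with triality $G$ is {\em of type $(m,n)$} if it satisfies the conditions of Lemma \ref{gen} for some
$x_1,\ldots,x_m$, and $\CM(G)$ has exponent dividing $n$. For a profinite group, (a) is understood topologically.
\end{defi}

By Lemma \ref{gen}, every finite $m$-generated Moufang loop of exponent dividing $n$ is of the form $\CM(G)$ for a
finite group $G$ of type $(m,n)$. A profinite group $G$ of type $(m,n)$ is finite if and only if $\CM(G)$ is finite.

We need the following four theorems.

\begin{thm}[Hall--Higman \cite{HH}, Zelmanov \cite{ZE1,ZE2}]\label{rbp}
The order of a finite $d$-generated group of exponent dividing $e$ is bounded in terms of $d$ and $e$.
\end{thm}

\begin{thm}[Doro \cite{DOR}, Liebeck \cite{LIE}]\label{lie}
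Let $T$ be a finite non-abelian simple group with triality on which $S$ acts non-trivially. Then
$T\cong P\Omega_8^+(q)$ and $\CM(T)$ is the Paige loop over $\F_q$, which contains $PSL_2(q)$.
\end{thm}

\begin{thm}[Zelmanov \cite{ZE3}]\label{zel}
A finitely generated Lie algebra is nilpotent if it satisfies a polynomial identity and every commutator in the
generators is ad-nilpotent.
\end{thm}

In characteristic different from $2$, an element $s$ of a Lie algebra is called a {\em sandwich} if $\ad(s)^2=0$.

\begin{thm}[Kostrikin--Zelmanov \cite{KZ}]\label{kz}
A Lie algebra of characteristic different from $2$ which is generated by finitely many sandwiches is nilpotent.
\end{thm}

We also use a consequence of the Poincar\'e--Birkhoff--Witt theorem. If a finite-dimensional Lie subalgebra of an
associative algebra is spanned by nilpotent elements, then it generates a finite-dimensional associative subalgebra.
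We refer to this as (PBW).

\section{A conjecture by Grishkov}

The following conjecture goes back to Grishkov, see \cite{GRI,GSZ}.

\begin{con}\label{conj}
For all $m,n\ge 1$ there are only finitely many finite $m$-generated Moufang loops of exponent dividing $n$.
\end{con}

We write $B(n)$ for this statement with $n$ fixed and $m$ arbitrary. The statement $B(2)$ is elementary. A Moufang loop
of exponent $2$ is commutative, and cubes are central in a commutative Moufang loop, so it is an abelian group.
For odd primes $p$ the statement $B(p)$ was proved in \cite{GRI} for $p>3$ and in \cite{NAG} for $p=3$. The strongest
earlier result is the following.

\begin{thm}[Grishkov--Sabinina--Zelmanov \cite{GSZ}]\label{gsz}
The statement $B(p^k)$ holds for all primes $p>3$ and all $k\ge 1$.
\end{thm}

Its proof passes to a Malcev algebra, and for this it needs $6$ to be invertible. We will use the conjecture for prime
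powers in the following form.

\begin{defi}
For a power $q$ of a prime $p$, let $P(q)$ be the statement that every pro-$p$ group of type $(m,q)$ is finite,
for all $m$.
\end{defi}

Clearly $B(q)$ implies $P(q)$. Indeed, it bounds the loops of all finite quotients of such a group $G$, so that
$\CM(G)$ is finite.

\begin{rem}
For composite exponents Theorem \ref{rbp} depends on the classification of finite simple groups. Hall and Higman need
the Schreier conjecture, which ensures that a perfect group of automorphisms of a simple group consists of inner
automorphisms. The same argument, with the Zassenhaus conjecture in its place, shows in \cite{BM} that simple Lie
algebras of characteristic $p>3$ over an algebraically closed field are taut. Theorem \ref{rbp} does not apply directly
to a group of type $(m,n)$, because only the elements of $\CM(G)$ and their conjugates are known to have bounded order.
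\end{rem}

\section{Chief factors of groups with triality}

In this section $G$ is a finite group of type $(m,n)$, and {\em bounded} means bounded in terms of $m$ and $n$. There is
no restriction on $n$. Let $d_1,\ldots,d_{m+2}\in D$ be the generators of $\wh G$ from Lemma \ref{gen}. Since $G$ is
$2m$-generated, the intersection of all its subgroups of a given bounded index has bounded index. By a {\em chief
factor} we mean a chief factor of $\wh G$ which is a section of $G$. The identity \eqref{law} holds in every chief
factor, and for an abelian chief factor it is preserved by extension of scalars.

\subsection{Imprimitive actions}

\begin{lem}\label{orb}
Let a triangle group $\Sigma$ act on a group $X$ so that \eqref{law} holds in $X$. Suppose that $\Sigma$ permutes the
non-trivial factors of a direct decomposition $X=\prod_{\om\in\Omega}X_{\om}$, and let $\om\in\Omega$.
\begin{itemize}
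\item[(1)] The orbit of $\om$ does not have length $6$.
\item[(2)] If it has length $3$, then the involution fixing $\om$ centralizes $X_{\om}$.
\item[(3)] If it has length $2$, then $yy^ry^{r^2}=1$ for all $y\in X_{\om}$ and all $r\in\Sigma$ of order $3$.
\end{itemize}
\end{lem}

\begin{proof}
Apply \eqref{law} to $g\in X_{\om}$ and take the component in $X_{\om}$. For an orbit of length $6$ it is $g^{-1}$.
For length $3$, with $d$ fixing $\om$, it is $[g,d]$. For length $2$ it is $g^{-1}g^{-r}g^{-r^2}$.
\end{proof}

\begin{prop}\label{imp}
Let $\wh G$ act on $X=\prod_{\om\in\Omega}X_{\om}$ so that \eqref{law} holds in $X$ for all triangle groups. Suppose that
$\wh G$ permutes the non-trivial factors $X_{\om}$ transitively, that $|\Omega|>1$, and that no triangle group has an
orbit of length $2$ on $\Omega$. Then $\wh G/C_{\wh G}(X)$ has bounded order.
\end{prop}

\begin{proof}
For $\om\in\Omega$ define $f_{\om}\colon D\to\Z/2$ by putting $f_{\om}(d)=0$ if and only if $d$ fixes $\om$. By Lemma
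\ref{orb}, the point $\om$ is fixed by exactly one or by all three involutions of each triangle. So $f_{\om}$ belongs to
the space $\mathcal F$ of functions $D\to\Z/2$ with sum zero on every triangle. The zero set of such a function is
closed. Hence $|\mathcal F|\le 2^{m+2}$ by Lemma \ref{gen}. Let $N$ be the kernel of the action of $G$ on $\mathcal F$.
It is normal in $\wh G$ and has bounded index. For $f\in \mathcal F$ let $X_f$ be the product of the $X_{\om}$ with
$f_{\om}=f$. It is normalized by $N$.

Fix $f=f_{\om}$. Then $f\neq 0$, because $D$ generates $\wh G$ and $|\Omega|>1$. A triangle through a point where $f$ is
non-zero contains a second such point. So $f$ is non-zero on at least two types. If $f(d)=0$, we can therefore find a
triangle through $d$ in which $f$ vanishes only at $d$. By Lemma \ref{orb} (2), $d$ centralizes $X_f$.

We claim that for every $d\in D$ the normal subgroup $[N,d]$ of $N$ induces a group of exponent dividing $n$ on $X_f$.
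If $f(d)=0$, then it acts trivially. If $f(d)=1$, choose a triangle $\{d,e,d'\}$ with $f(e)=0$. Then
$[N,d]^{d'}=[N,e]$ centralizes $X_f$. Hence an element $g\in[N,d]$ acts on $X_f$ in the same way as
\[
(g^{-1})^{d'}g=d'\,d'^{\,g}.
\]
This is a product of two involutions of the same type, so its order divides $n$. This proves the claim.

Put $P=[N,d_1]\cdots[N,d_{m+2}]$. By the claim, $P$ induces a group of exponent dividing $n^{m+2}$ on $X$. Moreover $P$
is normal in $\wh G$, and $N/P$ is central in $\wh G/P$. By Schur's theorem the derived subgroup of $\wh G/P$ has bounded
order. It has index at most $2$, since $\wh G$ is generated by a class of involutions. So $\wh G/C_{\wh G}(X)$ has
bounded exponent, and Theorem \ref{rbp} applies.
\end{proof}

\subsection{Non-abelian chief factors}

\begin{prop}\label{nonab}
If $X$ is a non-abelian chief factor, then $G/C_G(X)$ has bounded order.
\end{prop}

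\begin{proof}
Let $\Omega$ be the set of simple factors of $X$. A finite group with an automorphism $r$ such that $r^3=1$ and
$yy^ry^{r^2}=1$ for all $y$ is nilpotent, see \cite{KEG}. So no triangle group has an orbit of length $2$ on $\Omega$.
If $|\Omega|>1$, we are done by Proposition \ref{imp}. Otherwise $X$ is a simple group with triality. Here $S$ acts
non-trivially, since the normal closure $\wh G$ of $\si$ does. By Theorem \ref{lie} we have $X\cong P\Omega_8^+(q)$, and
$PSL_2(q)$ has exponent dividing $n$. So $q$ is bounded, and hence so is $|{\rm Aut}(X)|$.
\end{proof}

\subsection{Abelian chief factors}

Let $X$ be an abelian chief factor of exponent $p$, and put $\ov G=G/C_G(X)$. Let $V$ be an irreducible constituent of
the $\wh G$-module $X\otimes\ov{\F}_p$. Then $\ov G$ acts faithfully on $V$ and $O_p(\ov G)=1$.

\begin{lem}\label{weight}
Let $A$ be an abelian $p'$-subgroup of $\ov G$ normalized by a triangle group $\Sigma$. Then every character $\chi$ of
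$A$ occurring in $V$ is fixed by an involution of $\Sigma$.
\end{lem}

\begin{proof}
We apply Lemma \ref{orb} to the eigenspace decomposition $V=\bigoplus V_{\chi}$. We only have to exclude an orbit of
length $2$. So let $\Sigma=\langle d,e\rangle$, and suppose that $r=de$ fixes $\chi$ while $d$ does not. Then $\chi$ is
non-trivial on $[A,d]$. For $u\in[A,d]$ we have $\chi(u)^3=\chi(uu^ru^{r^2})=1$. Hence $p\neq 3$, and $\chi$ takes all
cube roots of unity as values on $[A,d]$. So we can choose $u=[a,d]$ with $a\in A$ such that $r'=ur$ has the eigenvalue
$1$ on $V_{\chi}$. Now $r'=d^ae$ lies in the triangle group $\langle d^a,e\rangle$, which acts on the characters of $A$
in the same way as $\Sigma$. By Lemma \ref{orb} (3), the operator $1+r'+r'^2$ vanishes on $V_{\chi}$. This contradicts
$p\neq 3$.
\end{proof}

\begin{prop}\label{ab}
The group $\ov G$ has a nilpotent subgroup of bounded index.
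\end{prop}

\begin{proof}
Suppose first that some $\wh G$-invariant abelian subgroup of $\ov G$ does not act by scalars on $V$. It is a
$p'$-group, and $\wh G$ permutes its eigenspaces transitively. Then $\ov G$ has bounded order by Lemma \ref{weight} and
Proposition \ref{imp}.

So we may assume that all such subgroups lie in the group $Z$ of scalars in $\ov G$. Let $F$ be the Fitting subgroup of
$\ov G$. Then $Z(F)=Z$. Also $F$ has class at most $2$, since otherwise the last but one non-trivial term of its lower
central series would be abelian and non-central. So the commutator defines a non-degenerate, $\wh G$-invariant,
alternating pairing $\langle\ ,\,\rangle$ on the abelian group $Y=F/Z$.

We claim that $[Y,\si]$ has no subgroup $(\Z/\ell)^4$ with $\ell$ prime. Otherwise we pick $u\neq 1$ in this subgroup,
and then $v\notin\langle u\rangle$ in it with $\langle u,v\rangle=\langle u^{\rho},v\rangle=1$. Since an element of
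$\CM(F)$ commutes with its image under $\rho$, we also have $\langle u,u^{\rho}\rangle=\langle v,v^{\rho}\rangle=1$.
Together with $uu^{\rho}u^{\rho^2}=1$ this shows that the preimage $A$ in $F$ of the group generated by
$u,u^{\rho},v,v^{\rho}$ is abelian. It is also $S$-invariant. As the pairing is non-degenerate, $F$ permutes the
characters of $A$ extending the scalar character of $Z$ transitively. So all $|A/Z|$ of them occur in $V$. On the other
hand $[A/Z,\si]$ contains $u$ and $v$, and so has order at least $4$. Therefore $\si$ fixes at most a quarter of these
characters, and the same holds for the other two involutions of $S$. This contradicts Lemma \ref{weight}.

Since $[Y,\si]$ has exponent dividing $n$, its order is at most $n^3$. Hence
$Y_0=[Y,\wh G]=[Y,d_1]\cdots[Y,d_{m+2}]$ has bounded order. Let $N$ be the subgroup of $\ov G$ which centralizes $Y_0$
and all non-abelian chief factors in $\ov G$. It is solvable and $\wh G$-invariant, and it has bounded index by
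Proposition \ref{nonab}. Its Fitting subgroup is $F\cap N$. The centralizer of $F\cap N$ in $N$ is therefore abelian,
and so equals $Z$. Finally $N$ centralizes $Z$, $Y_0$ and $Y/Y_0$. So $N/Z$ acts faithfully on $F\cap N$ and stabilizes
a series of normal subgroups. Thus $N/Z$ is nilpotent, and so is $N$.
\end{proof}

\subsection{Summary}

\begin{thm}\label{meta}
Every finite group of type $(m,n)$ has a metanilpotent characteristic subgroup whose index is bounded in terms of $m$
and $n$.
\end{thm}

\begin{proof}
By Propositions \ref{nonab} and \ref{ab} there is a bounded number $b$ such that $G/C_G(X)$ has a nilpotent subgroup of
index at most $b$, for every chief factor $X$. Let $N$ be the intersection of all subgroups of index at most $b$ in $G$.
The last term of the lower central series of $N$ centralizes every chief factor, and is therefore nilpotent.
\end{proof}

\section{Triality in characteristic three}

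The aim of this section is to prove $P(n)$ for $n=3^k$. All algebras are over $\F=\F_3$.

\subsection{Alternating triple systems}

We begin with a Lie algebra version of the theorem of Bruck and Slaby on commutative Moufang loops. It requires a
standard lemma.

\begin{lem}\label{fg}
Let $\Ld$ be a finitely generated Lie algebra spanned by ad-nilpotent elements. Then every ideal $J$ of finite
codimension is a finitely generated Lie algebra.
\end{lem}

\begin{proof}
Choose ad-nilpotent elements $e_1,\ldots,e_r$ forming a basis modulo $J$. Choose a finite set $Y\subseteq J$ such that
the $e_i$ and $Y$ generate $\Ld$, and such that their span contains all $[e_i,e_j]$. Let $J_0$ be the subalgebra
generated by the finitely many elements $\ad(e_1)^{k_1}\cdots\ad(e_r)^{k_r}y$ with $y\in Y$. By induction on $t$, every
monomial $\ad(e_{i_1})\cdots\ad(e_{i_t})y$ lies in $J_0$. Indeed, by the Leibniz rule, interchanging two adjacent factors
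changes it by shorter monomials and by brackets of shorter monomials. So $J_0$ is an ideal, and together with the $e_i$
it spans $\Ld$. Hence $J=J_0$.
\end{proof}

\begin{prop}\label{triple}
Let $\Ll=V\oplus[V,V]$ be a $\Z/2$-graded Lie algebra with odd part $V$, generated by finitely many odd elements.
Suppose that the product $(a,b,c)=[[a,b],c]$ on $V$ is alternating, and that $(a,b,(a,b,c))=0$ for all $a,b,c\in V$.
Then $\Ll$ is finite-dimensional.
\end{prop}

\begin{proof}
Let $\de_{ab}=\de(a,b)\in\End(V)$ be the map $c\mapsto(a,b,c)$, and let $\Ld$ be the span of these maps. It is a Lie
algebra, because the Jacobi identity gives
\begin{equation}\label{der}
[\phi,\de(a,b)]=\de(\phi a,b)+\de(a,\phi b)\qquad\text{for }\phi\in\Ld .
\end{equation}
Expanding $[\de_{ab},\de_{cd}]+[\de_{cd},\de_{ab}]=0$ by \eqref{der} yields
\[
\de(c,(a,b,d))+\de(a,(b,c,d))+\de(b,(c,a,d))=-\de((a,b,c),d).
\]
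Using \eqref{der} again, we obtain
\[
[\de_{ab},\de_{cd}]+[\de_{bc},\de_{ad}]+[\de_{ca},\de_{bd}]=2\,\de((a,b,c),d).
\]
Let $w_1,\ldots,w_t$ be odd generators of $\Ll$. Since the product is alternating, they generate $V$ as a $\Ld$-module.
By the last identity and induction on the length of commutators, the $\de(w_i,w_j)$ generate $\Ld$.

Linearizing $\de_{ab}^2=0$ gives
\begin{equation}\label{anti}
\de_{ab}\de_{ac}=-\de_{ac}\de_{ab}.
\end{equation}
By \eqref{der} it follows that $2\de_{ab}\de_{ac}=\de(a,(a,b,c))$. So $\de_{ab}\de_{ac}$ anticommutes with $\de_{ad}$.
It also commutes with $\de_{ad}$, since both of its factors anticommute with it. Hence
\begin{equation}\label{three}
\de_{ab}\de_{ac}\de_{ad}=0 .
\end{equation}
We claim that $s=\de_{ab}\de_{ac}$ is a sandwich of $\Ld$. Put
$\Phi(u_1,u_2,u_3,u_4)=\de_{au_1}\de_{au_2}\de_{u_3u_4}s$. This is skew-symmetric in $u_1,u_2$ and in $u_3,u_4$.
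Linearizing \eqref{anti} in $a$ gives
\[
\de_{au_2}\de_{u_3u_4}+\de_{au_4}\de_{u_3u_2}+\de_{u_3u_4}\de_{au_2}+\de_{u_3u_2}\de_{au_4}=0 .
\]
We multiply this by $\de_{au_1}$ on the left and by $s$ on the right. The last two terms vanish by \eqref{three}. So
$\Phi$ is also skew-symmetric in $u_2,u_4$, and hence in all four variables. By \eqref{anti} and \eqref{three} we get
\[
s\,\de_{uv}\,s=\Phi(b,c,u,v)=\Phi(u,v,b,c)=-\de_{au}\de_{av}\de_{ab}\de_{bc}\de_{ac}=0 .
\]
As $s^2=0$, it follows that $[s,[s,\Ld]]=0$, as claimed.

Let $J$ be the span of all $\de_{ab}\de_{ac}$. It is an ideal of $\Ld$, by \eqref{der} and linearization in $a$. Modulo
$J$ the expression $\de(a,(a',b,c))$ is alternating in all four variables. So for $\de=\de_{ab}$ we have
\[
[\de,[\de,\de_{cd}]]=2\,\de(\de c,(a,b,d))\equiv-2\,\de(d,(a,b,\de c))=0 \pmod J .
\]
Thus $\Ld/J$ is generated by finitely many sandwiches, and is finite-dimensional by Theorem \ref{kz}. The $\de_{ab}$ have
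square zero, so they are ad-nilpotent, and $J$ is finitely generated by Lemma \ref{fg}. Since $J$ is spanned by
sandwiches, it is finite-dimensional by Theorem \ref{kz} as well. So $\Ld$ is finite-dimensional. By (PBW) the same holds
for $V$, and hence for $\Ll$.
\end{proof}

\subsection{Laws in Hopf algebras}

Let $H$ be a cocommutative Hopf algebra on which $S$ acts by automorphisms. A {\em word} $w(g)$ is a product of terms
$(g^s)^{\pm1}$ with $s\in S$. Replacing inversion by the antipode and the product by convolution, we obtain a linear map
$w_H\colon H\to H$. We say that $H$ {\em satisfies} $w$ if $w_H$ is the counit followed by the unit.

\begin{lem}\label{hopf}
\begin{itemize}
\item[(1)] If $w(g)=1$ for all $g$ in a group $G$ with an action of $S$, then $\F G$ satisfies $w$.
\item[(2)] If $H$ satisfies $w$, then so does the graded Hopf algebra associated with any $S$-invariant Hopf algebra
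filtration of $H$, ascending or descending.
\item[(3)] If $H$ satisfies $w$ and $E$ is a commutative $\F$-algebra, then $w(g)=1$ for every group-like element $g$ of
$E\otimes H$.
\end{itemize}
\end{lem}

\begin{proof}
On a group-like element $g$ the map $w_H$ takes the value $w(g)$. This gives (1) and (3). The map $w_H$ is composed of
structure maps which respect the filtration and induce the structure maps of the graded algebra. This gives (2).
\end{proof}

We will take $E=\F[\ep_1,\ep_2,\ldots]/(\ep_1^2,\ep_2^2,\ldots)$. If $a\in H$ is primitive, then $1+\ep_ia$ is
group-like.

\subsection{The inner part}

Consider a pro-$3$ group of type $(m,n)$ with $n=3^k$, and let $G$ be its dense subgroup generated by the elements
$x_i,x_i^{\rho}$. Let $I$ be the augmentation ideal of $\F G$, and put
\[
U=\bigoplus_{j\ge 0}I^j/I^{j+1}.
\]
By Lemma \ref{hopf}, this Hopf algebra satisfies the triality word, and also the word
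$([g,\si]^{-1}[g,\si]^{\rho})^n$. Let $L_j\subseteq I^j/I^{j+1}$ be the set of classes of the elements $g-1\in I^j$ with
$g\in G$. As usual $L=\bigoplus_{j\ge 1}L_j$ is an $S$-invariant graded Lie subalgebra of primitive elements, in which
the bracket is induced by the group commutator. We call $a\in L$ {\em odd} if $a^{\si}=-a$, and then we put
$a'=a^{\rho}-a$.

\begin{lem}\label{nil}
Let $a,b\in L$ be homogeneous and odd. Then $a'$ is fixed by $S$, and $a$, $a'$ and $[a,b]$ are nilpotent in $U$.
\end{lem}

\begin{proof}
If $a$ is the class of $g-1$, then it is also the class of $x-1$ for $x=[g,\si]$, because $-2=1$ in $\F$. Triality gives
$a+a^{\rho}+a^{\rho^2}=0$, which implies that $a'$ is fixed by $\rho$ and by $\si$. From $x^n=(x^{-1}x^{\rho})^n=1$ we
get $a^n=a'^n=0$. Let $y\in\CM(G)$ correspond to $b$ in the same way. The subloop generated by $x$ and $y$ is a
residually finite group of exponent dividing $n$, so it is finite by Theorem \ref{rbp}. By Lemma \ref{gen}, the group
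$\langle x,y,x^{\rho},y^{\rho}\rangle$ is a finite $3$-group. Hence the commutator of $x$ and $y$ has $3$-power order,
and $[a,b]$ is nilpotent.
\end{proof}

Let $a_i\in L_1$ be the class of $x_i-1$. The $a_i$ are odd, and the elements $a_i,a_i'$ generate $U$. Let $\Lk$ be the
Lie algebra generated by the $a_i'$, and let $W$ be the $\ad(\Lk)$-submodule of $L$ generated by the $a_i$. Then $W$ is
graded and consists of odd elements. Since $[a',b]'=[a',b']$, we have $\Lk=\{b'\mid b\in W\}$.

\begin{prop}\label{inner}
The spaces $\Lk$ and $W$, and the associative algebra generated by $\Lk$, are finite-dimensional.
\end{prop}

\begin{proof}
Let $b_1,\ldots,b_n\in W$ and $g=\prod_i(1+\ep_ib_i)\in E\otimes U$. Up to terms of degree at least $2$ in the $\ep_i$,
the element $y=[g,\si]^{-1}[g,\si]^{\rho}$ equals $1+z$, where $z=\sum_i\ep_ib_i'$. By Lemma \ref{hopf} we have $y^n=1$.
Hence $z^n=(y-1)^n=0$, and $\ad(z)^n=\ad(z^n)=0$. The coefficient of $\ep_1\cdots\ep_n$ gives
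\[
\sum_{\pi\in S_n}\ad(b_{\pi(1)}')\cdots\ad(b_{\pi(n)}')=0 .
\]
So $\Lk$ satisfies a polynomial identity. Its homogeneous elements are nilpotent in $U$ by Lemma \ref{nil}. Theorem
\ref{zel} now shows that $\Lk$ is finite-dimensional. By (PBW) it generates a finite-dimensional associative algebra
$U_0$. Finally $W$ is contained in $\sum_iU_0a_iU_0$.
\end{proof}

\begin{rem}
The maps $\ad(a')$ play the role of the inner derivations of the tangent algebra of the loop. They do not account for
the associators. For the split octonions in characteristic $3$ the tangent algebra is $\mathfrak{psl}_3$, and its inner
derivations form a proper ideal of $\mathfrak g_2$ with simple quotient. This is the counterexample to the Zassenhaus
conjecture discussed in \cite{BM}. Instead of forming a quotient by the inner part, we will therefore give it degree
zero.
\end{rem}

\subsection{The outer part}

Let $U_j$ be the span of all products of elements of $\Lk$ and at most $j$ elements of $W$. Since $\Lk$ and $W$ consist of
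primitive elements, this is an ascending Hopf algebra filtration, with union $U$. It is $S$-invariant, because $S$ fixes
$\Lk$ pointwise, and $b^{\si}=-b$ and $b^{\rho}=b+b'$ for $b\in W$. Put
\[
\ov U=\bigoplus_{j\ge 0}U_j/U_{j-1},\qquad U_{-1}=0 .
\]
This algebra is generated by $U_0$ and the image $\ov W$ of $W$ in degree $1$. As $b'\in U_0$, the element $\rho$ acts
{\em trivially} on $\ov U$. Let $\Ll$ be the Lie subalgebra generated by $\ov W$. Then $\Ll=V\oplus[V,V]$, where $V$ is
spanned by the commutators of odd length. The elements of $V$ are primitive and are negated by $\si$.

\begin{prop}\label{outer}
The Lie algebra $\Ll$ is finite-dimensional.
\end{prop}

\begin{proof}
We verify the hypotheses of Proposition \ref{triple}. By Lemma \ref{hopf}, the group $\Gamma$ of group-like elements of
$E\otimes\ov U$ is a group with triality on which $\rho$ acts trivially. So the elements of $\CM(\Gamma)$ satisfy
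$x^3=1$, and \eqref{prod} becomes
\begin{equation}\label{comm}
x\cdot y=x^{-1}yx^{-1}=y^{-1}xy^{-1}.
\end{equation}
In particular $\CM(\Gamma)$ is a commutative Moufang loop. For $a,b,c\in V$ put
\[
x=(1+\ep_1a)(1+\ep_2a),\quad y=(1+\ep_3b)(1+\ep_4b),\quad z=1+\ep_5c .
\]
These elements are inverted by $\si$ and have cube $1$, so they lie in $\CM(\Gamma)$. Comparing the coefficients of
$\ep_1\ep_2\ep_5$ in $x^{-1}zx^{-1}=z^{-1}xz^{-1}$ gives $a^2c+aca+ca^2=0$. In characteristic $3$ this says that
$[a,[a,c]]=0$. So $(a,b,c)=[[a,b],c]$ is alternating.

For the second identity we compute the leading term of an associator. For unipotent elements of $\CM(\Gamma)$ the
product \eqref{comm} agrees with $x\circ y=x^{1/2}yx^{1/2}$, where the square root is given by the binomial series.
Consider this operation on $1+X$, $1+Y$, $1+Z$ in the ring of non-commutative power series in $X,Y,Z$, and put
\[
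u=(1+X)\circ((1+Y)\circ(1+Z)),\qquad v=((1+X)\circ(1+Y))\circ(1+Z).
\]
Then $u=v$ if one of the variables is zero. The multilinear parts of degree $3$ of $v$ and $u$ are
\begin{gather*}
\tfrac18(XYZ+YXZ+ZXY+ZYX)+\tfrac14(XZY+YZX),\\
\tfrac14(XYZ+XZY+YZX+ZYX).
\end{gather*}
Their difference is $-\frac18[[X,Y],Z]=[[X,Y],Z]$. So the associator
\[
A=u^{-1}\circ v=1+u^{-1/2}(v-u)u^{-1/2}
\]
equals $1+[[X,Y],Z]$ plus monomials of higher degree, each of which contains all three variables.

Now let $\al=\ep_1+\ep_2$, $\be=\ep_3+\ep_4$ and $\ga=\ep_5$. Then $\al^3=\be^3=\ga^2=0$ and $\al^2\be^2\ga\neq0$.
Moreover $x=1+\al a+\frac12\al^2a^2$ and $y=1+\be b+\frac12\be^2b^2$. Hence $A(x,y,z)-1$ equals $\al\be\ga\,(a,b,c)$
plus multiples of $\al^2\be\ga$ and $\al\be^2\ga$, and therefore
\[
A(x,y,A(x,y,z))=1+\al^2\be^2\ga\,(a,b,(a,b,c)).
\]
By the theorem of Bruck and Slaby \cite[Chapter VIII]{BRU}, a commutative Moufang loop with three generators is centrally
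nilpotent of class at most $2$. So the left side is $1$, and $(a,b,(a,b,c))=0$.
\end{proof}

\begin{thm}\label{three-k}
The statement $P(3^k)$ holds for all $k\ge 1$.
\end{thm}

\begin{proof}
The space $V$ is spanned by images of homogeneous odd elements $a\in L$, and $[V,V]$ is spanned by images of their
brackets. These are nilpotent by Lemma \ref{nil}. By Proposition \ref{outer} and (PBW), the associative algebra $U'$
generated by $\Ll$ is finite-dimensional. Since $[\Lk,\ov W]\subseteq\ov W$, we have $\ov U=U_0U'$. So $\ov U$ is
finite-dimensional by Proposition \ref{inner}, and hence so is $U$. The augmentation ideal of the group algebra of a
finite $3$-group is nilpotent. Thus every finite $3$-group which is a quotient of $G$ has order at most $\dim U$, and the
given pro-$3$ group is finite.
\end{proof}

\section{The restricted Burnside problem for Moufang loops}

We can now extend the reduction theorem of Hall and Higman. The argument with conjugates of a subnormal subgroup is
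familiar from the theory of just infinite groups, see \cite{WIL}.

\begin{prop}\label{red}
Suppose that $P(q)$ holds for every prime power $q>1$ exactly dividing $n$. Then $B(n)$ holds.
\end{prop}

\begin{proof}
Suppose not. Then for some $m$ there are finite groups $G_1,G_2,\ldots$ of type $(m,n)$ with unbounded orders. The
sequences of their distinguished generators topologically generate an infinite profinite group
$G\le\prod_iG_i$ of type $(m,n)$. We may replace $G$ by any infinite quotient by a closed $S$-invariant normal subgroup.
Note that $\CM(G)$ is infinite, and hence so is $\CM(N)$ for every open $S$-invariant subgroup $N$.

By Theorem \ref{meta} there are closed normal subgroups $N_1\le N$ of $\wh G$ in $G$ such that $N$ is open, and $N_1$ and
$N/N_1$ are pronilpotent. If $N_1$ is open, we replace $N$ by $N_1$. Otherwise we replace $G$ by $G/N_1$. So we may
assume that $N$ is pronilpotent. Then $\CM(N)$ is the product of the sets $\CM(N_p)$ for the Sylow subgroups $N_p$, and
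these sets are trivial for $p\nmid n$. So $N_p$ is infinite for some $p\mid n$. After factoring out the other Sylow
subgroups, $N$ is a pro-$p$ group.

Open subgroups of $N$ are finitely generated, and so have open Frattini subgroups. Hence the closure of the union of a
chain of closed subgroups of infinite index has infinite index. By Zorn's lemma we may pass to a further quotient and
assume that every non-trivial closed normal subgroup of $\wh G$ contained in $N$ is open.

Let $K$ be the closed subgroup generated by $\CM(N)$ and $\CM(N)^{\rho}$. It is infinite, $S$-invariant and normal in
$N$. We claim that $K$ is finitely generated. Suppose first that $N$ has a non-trivial closed abelian normal subgroup.
The product of its finitely many conjugates under $\wh G$ is nilpotent. The center of this product is then an open
abelian subgroup of $N$. So all closed subgroups of $N$ are finitely generated.

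Now suppose that $N$ has no such subgroup. The group $K$ has finitely many conjugates under $\wh G$, all normal in $N$.
Let $R$ be minimal among the non-trivial intersections of these conjugates. Each conjugate of $R$ is either contained in
$K$, or meets $K$ trivially and so centralizes it. Let $R_1$ and $R_2$ be the products of the conjugates of the first
and of the second kind. Then $R_1R_2$ is open, and $K\cap R_2\le Z(K)=1$. So $R_1R_2=R_1\times R_2$, and
$K\cap R_1R_2=R_1$. Thus $R_1$ is finitely generated and open in $K$, which proves the claim.

As $K$ is a finitely generated pro-$p$ group, it is generated by $y_1,\ldots,y_t$ and $y_1^{\rho},\ldots,y_t^{\rho}$ for
suitable $y_i\in\CM(N)$. We have $y_i=[y_i^{\rho},\si]\in\CM(K)$. So $K$ is of type $(t,q)$, where $q$ is the $p$-part
of $n$. By $P(q)$ it is finite, a contradiction.
\end{proof}

Our main results follow.

\begin{thm}\label{main1}
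Let $n=2^kn'$ with $n'$ odd. Then $B(n)$ holds if and only if $B(2^k)$ holds.
\end{thm}

\begin{proof}
Clearly $B(n)$ implies $B(2^k)$. For the converse we apply Proposition \ref{red}. The statement $P(q)$ holds for the
powers of $3$ by Theorem \ref{three-k}, for the powers of a prime $p>3$ by Theorem \ref{gsz}, and for $q=2^k$ by
assumption.
\end{proof}

\begin{thm}\label{main2}
Let $m,n\ge 1$, and suppose that $4$ does not divide $n$. Then there are only finitely many finite $m$-generated Moufang
loops of exponent dividing $n$.
\end{thm}

\begin{proof}
Since $B(1)$ and $B(2)$ hold, this follows from Theorem \ref{main1}.
\end{proof}

\begin{cor}
A finitely generated residually finite Moufang loop of finite exponent without elements of order $4$ is finite.
\end{cor}

\begin{proof}
The exponent is not divisible by $4$, so the finite quotients have bounded order by Theorem \ref{main2}.
\end{proof}

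The theorem is not confined to solvable loops.

\begin{ex}
The simple Paige loop of order $120$ has exponent $6$, and the group $A_5$ has exponent $30$. Both exponents are covered
by Theorem \ref{main2}.
\end{ex}

\begin{rem}
Conjecture \ref{conj} remains open for $4\mid n$. By Proposition \ref{red} and Theorem \ref{main1} it is now equivalent to
the statements $P(2^k)$ for $k\ge 2$. The method of Section $5$ does not reach these. It depends on a filtration for which
$\rho$ acts trivially on the graded algebra. In characteristic $2$ the action of $\rho$ is semisimple, so this is
impossible unless $\rho$ acts trivially from the start.
\end{rem}

\end{document}
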